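\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\ee}{\mathbb{E}}
\newcommand{\nn}{\mathbb{N}}
\newcommand{\bN}{\overline{N}}
\newcommand{\bfe}{\mathbf{e}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{theorem}[thm]{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title{Correlation inequalities and down-up Markov chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} For every extreme coherent system on a distributive lattice
with finite levels, the separation distance of the down-up chain is at most
the tail of the coupon collector's time, and this property characterizes
extremality. Applications include a separation cutoff at $n \log n$ for
partitions in any dimension, and for all extreme characters of the infinite
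symmetric group outside an explicit countable family. We also prove a total
variation cutoff on every differential poset.
\end{abstract}

\maketitle

\section{Introduction} \label{intro}

Kerov \cite{K} attached two Markov transitions to a coherent system
$\{M_n\}$ of probability distributions on a branching graph, one going down
a level and one going up. Performing them in turn gives the down-up chain on
level $n$, which is reversible with respect to $M_n$. On the Young lattice,
coherent systems correspond to characters of the infinite symmetric group,
and the chain moves one box of a partition of $n$. Such chains have been
used in Stein's method \cite{F1} and in the construction of diffusions
\cite{BO}.

Fulman \cite{F3} found the exact separation distance of several down-up
chains. His tool was a commutation relation generalizing that of Stanley
\cite{St}: going up and then down is a linear combination of staying put and
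going down and then up. This theory was developed further by Petrov
\cite{Pe} and by F\'eray and Rivera-Lopez \cite{FR}. The relation determines
the whole spectrum, and it holds only for special coherent systems. For
example the extreme characters of the infinite symmetric group form an
infinite dimensional family \cite{T}, of which \cite{F3} treats the point
corresponding to Plancherel measure. For plane partitions and their higher
dimensional analogs, whose coherent systems are the subject of a program of
Vershik \cite{V1}, \cite{V2}, there is not even a hook formula.

Our aim is to show that on a distributive lattice no algebraic relation is
needed. Let $s_n^*(r)$ be the maximal separation distance after $r$ steps on
level $n$, and let $N_r$ be the number of empty urns after $r$ balls are
thrown uniformly into $n$ urns. The main result (Theorem \ref{main}) is that
for the lattice of finite ideals of {\it any} poset, provided that the
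levels are finite, and for {\it any} extreme coherent system,
\begin{equation} \label{coupon}
s_n^*(r) \leq \pp(N_r>0) \qquad \mbox{for all } n \geq 1, \ r \geq 0.
\end{equation}
By Section 8.3 of \cite{F3}, equality holds for the binomial distributions
on Pascal's lattice. So this most elementary example is the slowest of all.
Inequality (\ref{coupon}) implies that the spectral gap on level $n$ is at
least $1/n$, and we show that relative entropy also contracts by a factor
$1-1/n$ at each step. For a coherent system which is not extreme, the
spectral gaps have a finite sum. Thus extremality, a property of the
boundary of the lattice, is equivalent to mixing in $O(n \log n)$ steps.

Sections \ref{probback} and \ref{downup} give definitions. Section
\ref{correl} deduces from an inequality of Shepp \cite{Sh} and Fishburn
\cite{Fi} that the down and up transitions of an extreme system are
monotone. Section \ref{distrib} uses this to run, inside the down-up chain,
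a second chain which starts from the empty set and is exactly in equilibrium
given its size. Couplings which preserve inclusion go back to Holley
\cite{Ho}. The closest work that we know of is due to Virtanen \cite{Vi},
who combines Fishburn's inequality with a coupling of chains on nested
ideals of a finite poset in order to compare their stationary laws; see also
Li \cite{Li}. The new points here are the exactly solvable inner chain, the
link with extremality, and the matching lower bounds described next.

Section \ref{ddim} treats $d$-dimensional Young diagrams for all $d \geq 2$.
Consider any extreme system whose diagrams are not confined to a bounded
neighborhood of one coordinate axis. We prove (Theorem \ref{dcut}) that
\[ s_n^*\big(n \log n - n \log \log n - n \log (3d)\big) \rightarrow 1,
\qquad s_n^*(n \log n + cn) \leq e^{-c}. \]
Hence all of these chains have a separation cutoff at $n \log n$. The proof
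uses no description of the extreme systems and no information about
eigenvalues. In particular it applies to any $d$-dimensional analog of
Plancherel measure.

Section \ref{young} specializes to the Young lattice. For every Thoma
parameter, except the countably many coming from Schur--Weyl duality, there
is a separation cutoff at $n \log n$ with window $n$. If moreover $\gamma=0$
and only finitely many parameters are non-zero, there is a total variation
cutoff at $\frac{1}{2} n \log n$. Section \ref{diff} returns to Stanley's
setting, and proves a total variation cutoff at $\frac{1}{2} n \log n$ on
every differential poset. For the Young lattice this was shown in \cite{F2}
using character theory.

We do not settle total variation cutoff for general extreme systems, and
lattices with edge multiplicities (such as those of Jack and Kingman) are
not covered by Theorem \ref{main}.

\section{Probabilistic background} \label{probback}

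Let $K$ be a Markov chain on a finite set, reversible with respect to a
strictly positive distribution $\pi$, and suppose that its eigenvalues are
non-negative. Let $\lambda_1$ be the second largest eigenvalue, counted with
multiplicity, and put $\lambda_1=0$ if there is only one state. The spectral
gap is $1-\lambda_1$. Inner products are taken in $L^2(\pi)$.

\subsection{Separation and total variation distance}

The maximal separation and total variation distances after $r$ steps are
\[ s^*(r) = \max_{x,y} \left[ 1 - \frac{K^r(x,y)}{\pi(y)} \right], \qquad
\Delta(r) = \max_x \frac{1}{2} \sum_y |K^r(x,y)-\pi(y)|. \]
Both are non-increasing in $r$. The first two parts of the next lemma are
standard. The third is a variant of the usual comparison between the two
distances for reversible chains (see \cite{AlD}, \cite{HLP}).

\begin{lemma} \label{compare} For $r,j \geq 1$,
\begin{enumerate}
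\item $\Delta(r) \leq s^*(r)$ and $\lambda_1^r \leq s^*(r)$.
\item $4 \Delta(r)^2 \leq \max_x K^{2r}(x,x)/\pi(x) - 1$.
\item $(1-\Delta(r))^2 \leq 1 - s^*(2r+j) + \lambda_1^j$.
\end{enumerate}
\end{lemma}

\begin{proof} Write $K^r=(1-s^*(r))\Pi+s^*(r)R$, where each row of $\Pi$ is
$\pi$ and $R$ is stochastic. This gives the first inequality of part 1, and
applying both sides to an eigenfunction of mean zero gives the second.

Put $h_x=K^r(x,\cdot)/\pi$. By reversibility,
$K^{2r+j}(x,y)/\pi(y)=\langle h_x,K^jh_y \rangle$ for all $j \geq 0$. Part 2
is therefore the inequality $\|h_x-1\|_1^2 \leq \|h_x-1\|_2^2$. For part 3,
the function $g_x=\min(h_x,1)$ takes values in $[0,1]$ and has mean at least
$1-\Delta(r)$. Splitting $g_x,g_y$ into their means and their mean zero
parts gives
\[ \langle h_x,K^jh_y \rangle \geq \langle g_x,K^jg_y \rangle \geq
(1-\Delta(r))^2 - \lambda_1^j. \qedhere \]
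\end{proof}

A sequence of chains has a {\it cutoff} at $t_n$ with {\it window}
$w_n=o(t_n)$, for one of these distances, if the distance tends to $1$ at
time $t_n-cw_n$ and to $0$ at time $t_n+cw_n$ when first $n \rightarrow
\infty$ and then $c \rightarrow \infty$. Here the limits in $n$ are lower
and upper limits respectively. Times are rounded up to integers.

\subsection{Empty urns}

The number $N_r$ of empty urns is a Markov chain with $N_0=n$. From $m$ it
moves to $m-1$ with probability $m/n$, and otherwise stays at $m$. Its mean
is
\[ \bN_r = n(1-1/n)^r. \]
For $r=n \log n+cn$ this is at most $e^{-c}$, and it tends to $e^{-c}$ when
$c$ is fixed. The indicators of the urns being empty are negatively
associated \cite{DR}, so
\begin{equation} \label{pgf}
\ee[z^{N_r}] \leq \left( 1+(z-1)\bN_r/n \right)^n \leq e^{(z-1)\bN_r}
\qquad \mbox{for all } z>0.
\end{equation}
Taking $z=1/2$ gives
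\begin{equation} \label{few}
\pp(N_r \leq 1) \leq 2e^{-\bN_r/2}.
\end{equation}

\section{Down-up Markov chains} \label{downup}

Let $Q$ be a poset. An {\it ideal} of $Q$ is a subset which contains
everything below each of its elements. Let $\Gamma_n$ be the set of ideals
of size $n$, and assume that each $\Gamma_n$ is finite and non-empty. Then
$\Gamma=\bigcup_n \Gamma_n$ is a distributive lattice under inclusion. We
call elements of $Q$ {\it boxes}. A box $a$ is {\it removable} from an ideal
$x$ if it is maximal in $x$, and $b$ is {\it addable} to $x$ if it is
minimal in $Q \setminus x$. The resulting ideals are written $x-a$ and
$x+b$. For a finite subset $R$ of $Q$, let $f(R)$ be its number of linear
extensions, with $f(\emptyset)=1$.

Probability distributions $M_n$ on $\Gamma_n$ form a {\it coherent system}
if the function $\varphi(x)=M_{|x|}(x)/f(x)$ satisfies
\[ \varphi(x)=\sum_{b \ \mathrm{addable}} \varphi(x+b). \]
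The {\it support} is the set of $x$ with $\varphi(x)>0$. It is closed under
passing to smaller ideals, and all chains will be run on the support. The
down and up transitions are
\[ D(x,x-a)=\frac{f(x-a)}{f(x)}, \qquad
U(x,x+b)=\frac{\varphi(x+b)}{\varphi(x)}. \]
We abbreviate
\[ \delta(x,a)=|x| \, D(x,x-a), \qquad u(x,b)=U(x,x+b), \]
so that $\sum_a \delta(x,a)=|x|$ and $\sum_b u(x,b)=1$.

Transition matrices are multiplied from left to right, so the down-up chain
on level $n$ is $K=DU$. Since $M_n(x)D(x,w)=M_{n-1}(w)U(w,x)$, the matrices
$D$ and $U$ are adjoint to each other and carry the system $\{M_n\}$ to
itself. Hence $K$ is reversible with respect to $M_n$ and has non-negative
eigenvalues.

Applying $U$ repeatedly gives the {\it growth process}. When it starts from
$x$, every path from $x$ to $y$ has the same probability
$\varphi(y)/\varphi(x)$. We write $Z_0,Z_1,\ldots$ for the growth process
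started from $\emptyset$, so that $Z_n$ has distribution $M_n$.

A coherent system is {\it extreme} (or ergodic) if it is not the average of
two different coherent systems. We need the following consequence of the
ergodic method of Vershik and Kerov \cite{VK}; see Section 5 of \cite{BL}
for the present setting.

\begin{lemma} \label{ergodic} For an extreme system there are ideals
$\Lambda_j \in \Gamma_j$ such that, for every $x \in \Gamma$,
\[ \varphi(x)=\lim_{j \rightarrow \infty}
\frac{f(\Lambda_j \setminus x)}{f(\Lambda_j)}, \]
where the numerator is interpreted as $0$ if $x \not\subseteq \Lambda_j$.
\end{lemma}

Indeed, extremality is equivalent to triviality of the tail $\sigma$-field
of $(Z_j)$. By reverse martingale convergence, almost every sample path
$\Lambda_j=Z_j$ then has the stated property.

\medskip

{\it Example 1: Pascal's lattice.} Here $Q$ is a disjoint union of two
infinite chains. The extreme systems are the binomial distributions.

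\medskip

{\it Example 2: The $d$-dimensional Young lattice.} Here $Q=\nn^d$ with the
coordinatewise order, where $\nn=\{0,1,\ldots\}$. The finite ideals are
partitions if $d=2$, plane partitions if $d=3$, and so on.

\medskip

{\it Example 3: The Schur lattice.} Here $Q=\{(i,j) \in \nn^2: i \leq j\}$,
and the finite ideals are partitions into distinct parts.

\section{Correlation inequalities} \label{correl}

Put $v(R)=f(R)/|R|!$, so that $\delta(x,a)=v(x-a)/v(x)$. For
$x=y=\emptyset$ the next lemma is Fishburn's inequality \cite{Fi} (see also
\cite{Sh}). Two-sided versions appear in \cite{CP}. We recall the short
proof.

\begin{lemma} \label{fish} If $x \subseteq X$ and $y \subseteq Y$ are finite
ideals, then
\[ v(X \setminus x) \, v(Y \setminus y) \leq
v\big((X \cup Y) \setminus (x \cup y)\big) \,
v\big((X \cap Y) \setminus (x \cap y)\big). \]
\end{lemma}

\begin{proof} Let $\Omega_t(x,X)$ be the set of sequences of ideals $x=z_0
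\subseteq z_1 \subseteq \cdots \subseteq z_t=X$. These correspond to order
preserving maps from $X \setminus x$ to $\{1,\ldots,t\}$. Hence
$|\Omega_t(x,X)| \sim v(X \setminus x) \, t^{|X|-|x|}$ as $t \rightarrow
\infty$.

For subsets $\mathcal{A},\mathcal{B}$ of a finite distributive lattice one
has $|\mathcal{A}||\mathcal{B}| \leq |\mathcal{A} \vee \mathcal{B}|
|\mathcal{A} \wedge \mathcal{B}|$, where $\mathcal{A} \vee \mathcal{B}$ and
$\mathcal{A} \wedge \mathcal{B}$ are the sets of pairwise joins and meets
\cite{AD}. Apply this to sequences of subsets of $X \cup Y$, with termwise
union and intersection. The result is
\[ |\Omega_t(x,X)| \, |\Omega_t(y,Y)| \leq
|\Omega_t(x \cup y,X \cup Y)| \, |\Omega_t(x \cap y,X \cap Y)|. \]
Both sides grow like the same power of $t$, and the lemma follows on
comparing leading coefficients.
\end{proof}

Call a coherent system {\it monotone} if
\begin{equation} \label{super}
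\varphi(x) \varphi(y) \leq \varphi(x \cup y) \varphi(x \cap y)
\qquad \mbox{for all } x,y \in \Gamma.
\end{equation}

\begin{prop} \label{mono} Let $y \subseteq x$ be finite ideals.
\begin{enumerate}
\item If $a \in y$ is removable from $x$, then it is removable from $y$, and
$\delta(x,a) \leq \delta(y,a)$.
\item Suppose that the system is monotone and $x$ is in its support. If $b
\notin x$ is addable to $y$, then it is addable to $x$, and $u(y,b) \leq
u(x,b)$.
\item Every extreme system is monotone.
\end{enumerate}
\end{prop}

\begin{proof} The ideals $x-a$ and $y$ have union $x$ and intersection
$y-a$. So $v(x-a)v(y) \leq v(x)v(y-a)$ by Lemma \ref{fish}, which is part 1.
Part 2 is (\ref{super}) for the ideals $x$ and $y+b$.

For part 3, take $\Lambda_j$ as in Lemma \ref{ergodic}. For $w$ in the
support one has $w \subseteq \Lambda_j$ for large $j$, and
\begin{equation} \label{limit}
\varphi(w)=\lim_{j \rightarrow \infty} j^{-|w|} \,
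\frac{v(\Lambda_j \setminus w)}{v(\Lambda_j)}.
\end{equation}
This formula holds for any $w$ which lies in $\Lambda_j$ for all large $j$.
Inequality (\ref{super}) is trivial unless both ideals on its left side are
in the support. In that case it follows from (\ref{limit}) and Lemma
\ref{fish} with $X=Y=\Lambda_j$.
\end{proof}

{\it Remark:} For the Young lattice, part 3 also follows from Thoma's
theorem and a Schur positivity theorem of Lam, Postnikov and Pylyavskyy
\cite{LPP}. For Plancherel measure see also \cite{Bj}.

\section{Distributive lattices} \label{distrib}

Fix a coherent system and $n \geq 1$. We define the {\it inner chain} on the
ideals of size at most $n$ in the support. A step from $y$ has two halves.
\begin{itemize}
\item Remove the box $a$ with probability $\delta(y,a)/n$, and remove
nothing with probability $1-|y|/n$.
\item Add a box using $U$.
\end{itemize}
Thus from level $k$ the inner chain makes a down-up step with probability
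$k/n$, and an up step with probability $1-k/n$. The first kind of step
preserves $M_k$ and the second carries $M_k$ to $M_{k+1}$. By induction on
$r$, the inner chain $Y_r$ started at $\emptyset$ satisfies
\begin{equation} \label{inner}
\pp(Y_r=y)=\pp(N_r=n-|y|) \, M_{|y|}(y).
\end{equation}

Our couplings are built as follows. Let $P,P'$ be probability distributions
on finite sets, and suppose we are given a list of pairs $(s,s')$ in which
no first entry and no second entry is repeated. Assign mass
$\min(P(s),P'(s'))$ to each listed pair. The unused parts of $P$ and $P'$
have the same total mass, so this assignment extends to a coupling. If $P(s)
\leq P'(s')$ for a listed pair, then in this coupling the outcome $s$
{\it forces} the outcome $s'$, and similarly with the roles reversed.

\begin{prop} \label{couple} Suppose that the system is monotone. Let $x \in
\Gamma_n$ be in the support and let $y \subseteq x$ be an ideal. Then the
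down-up chain $X_r$ started at $x$ and the inner chain $Y_r$ started at $y$
can be coupled so that $Y_r \subseteq X_r$ for all $r$.
\end{prop}

\begin{proof} We couple one half step at a time. Let $Y \subseteq X$ be the
current ideals.

In the first half, $X$ loses $a$ with probability $\delta(X,a)/n$. Inclusion
can fail only if $X$ loses a box $a \in Y$ and $Y$ keeps it. By part 1 of
Proposition \ref{mono} we have $\delta(X,a)/n \leq \delta(Y,a)/n$ for each
such $a$. So we can make the removal of $a$ from $X$ force its removal from
$Y$.

In the second half, inclusion can fail only if $Y$ gains a box $b \notin X$
and $X$ does not. By part 2 of Proposition \ref{mono} we have $u(Y,b) \leq
u(X,b)$ for each such $b$. So we can make the addition of $b$ to $Y$ force
its addition to $X$.

Given the past of both processes, each moves with its own transition
probabilities. Hence each is a Markov chain with the required law.
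\end{proof}

We can now prove the main theorem. Let $\mathrm{gap}_n$ denote the spectral
gap of the down-up chain on level $n$.

\begin{theorem} \label{main} For a coherent system on $\Gamma$, the
following are equivalent.
\begin{enumerate}
\item The system is extreme.
\item The system is monotone.
\item $s_n^*(r) \leq \pp(N_r>0)$ for all $n \geq 1$ and $r \geq 0$.
\item $\mathrm{gap}_n \geq 1/n$ for all $n \geq 1$.
\item $\sum_n \mathrm{gap}_n=\infty$.
\end{enumerate}
\end{theorem}

\begin{proof} Proposition \ref{mono} shows that (1) implies (2). Assume (2),
and apply Proposition \ref{couple} with $Y_0=\emptyset$. If $Y_r$ has size
$n$ then $X_r=Y_r$. Hence (\ref{inner}) gives, for $x,y$ on level $n$ of the
support,
\[ K^r(x,y) \geq \pp(Y_r=y) = \pp(N_r=0) \, M_n(y). \]
This is (3). If (3) holds, part 1 of Lemma \ref{compare} gives $\lambda_1^r
\leq n(1-1/n)^r$ for all $r \geq 1$. Letting $r \rightarrow \infty$ proves
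(4), and (4) clearly implies (5).

Finally suppose that the system is not extreme. Write
$\varphi=(\varphi'+\varphi'')/2$, where $\varphi',\varphi''$ come from
different coherent systems. Let $g_n$ be the restriction of
$\varphi'/\varphi-1$ to level $n$ of the support. Then $g_n$ has mean zero,
$|g_n| \leq 1$, and $Ug_n=g_{n-1}$. So $V_n=\langle g_n,g_n \rangle$ is
non-decreasing, at most $1$, and positive for $n$ at least some $n_0$. Since
$D$ is the adjoint of $U$, we have $\langle g_n,Kg_n \rangle=V_{n-1}$.
Therefore
\[ \mathrm{gap}_n \leq \frac{V_n-V_{n-1}}{V_n} \leq
\frac{V_n-V_{n-1}}{V_{n_0}} \qquad (n \geq n_0). \]
The right side is summable, so (5) fails.
\end{proof}

{\it Remarks:}
\begin{enumerate}
\item Condition (3) says that $s_n^*(r) \leq \pp(T>r)$, where $T$ is a sum
of independent geometric variables with parameters $i/n$, $1 \leq i \leq n$.
In \cite{F3} such parameters are read off from the eigenvalues. Here they
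need not be related to eigenvalues in that way.

\item The theorem applies to all extreme systems on the Schur lattice, for
which the method of \cite{F3} did not determine the separation distance.

\item Condition (4) is an inequality of Efron--Stein type: for every
function $g$ on $\Gamma_n$,
\[ \mathrm{Var}\, g(Z_n) \leq n \, \ee\big[\mathrm{Var}(g(Z_n) \mid
Z_{n-1})\big]. \]

\item The identities $(UD)^r=U(DU)^{r-1}D$ and $(DU)^{r+1}=D(UD)^rU$ show
that the separation distance of the up-down chain on level $n$ lies between
$s^*_{n+1}(r+1)$ and $s^*_{n+1}(r-1)$, and likewise for total variation. So
our cutoff results also hold for up-down chains.
\end{enumerate}

The coupling also controls the relative entropy $H(\nu \mid \pi)=\sum_x
\nu(x) \log (\nu(x)/\pi(x))$.

\begin{cor} \label{entropy} For an extreme system and any probability
distribution $\nu$ on level $n$ of the support,
\[ H(\nu K \mid M_n) \leq (1-1/n) \, H(\nu \mid M_n). \]
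\end{cor}

\begin{proof} We use the following case of Theorem 1 of Caputo, M\"unch and
Salez \cite{CMS}. Let $K$ be an irreducible reversible chain on the vertices
of a finite connected graph. Suppose that for all adjacent $x,x'$, one can
couple $K(x,\cdot)$ and $K(x',\cdot)$ so that the outcomes are always equal
or adjacent, and are equal with probability at least $\kappa$. Then $K$
contracts relative entropy by the factor $1-\kappa$.

Call $x,x'$ adjacent if $|x \cap x'|=n-1$. By Theorem \ref{main}, $K$ is
irreducible and this graph is connected. For adjacent $x,x'$, apply
Proposition \ref{couple} to each of them with $y=x \cap x'$, and glue the
two couplings along $Y_1$. Both outcomes contain $Y_1$, which has size $n$
with probability $1/n$ and size $n-1$ otherwise. So we may take
$\kappa=1/n$.
\end{proof}

There is also an upper bound for the transition probabilities.

\begin{prop} \label{eta} Suppose that the system is extreme and that every
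non-zero value of $u(x,b)$ is at least $\eta>0$. Then for $x,y$ on level $n$
of the support,
\[ \frac{K^r(x,y)}{M_n(y)} \leq \ee[\eta^{-N_r}] \leq e^{\bN_r/\eta}. \]
\end{prop}

\begin{proof} By Proposition \ref{couple} and (\ref{inner}),
\[ K^r(x,y) \leq \pp(Y_r \subseteq y) = \sum_{m=0}^n \pp(N_r=m)
\sum_{w \in \Gamma_{n-m}, \ w \subseteq y} M_{n-m}(w). \]
We have $M_n(y)=\sum_w M_{n-m}(w)U^m(w,y)$, and $U^m(w,y) \geq \eta^m$ when
$w \subseteq y$. So the inner sum is at most $\eta^{-m}M_n(y)$. The second
inequality follows from (\ref{pgf}).
\end{proof}

\section{The $d$-dimensional Young lattice} \label{ddim}

In this section $Q=\nn^d$ with $d \geq 2$, and the coherent system is
extreme. We show that (\ref{coupon}) gives the correct mixing time, by
refining the coupling so that $X_r \setminus Y_r$ stays thin in a chosen
direction.

Let $\bfe$ be one of the $d$ unit coordinate vectors. For an ideal $x$ put
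\[ \sigma x=\{a \in \nn^d: a+\bfe \in x\}. \]
This is the ideal obtained by deleting the first layer of $x$ and shifting
the rest back. Note that $\sigma x \subseteq x$. If $H$ is the coordinate
hyperplane orthogonal to $\bfe$, then $H$ is an ideal and $x \setminus H$ is
a translate of $\sigma x$. To avoid a clash with the notation $x+b$, we
write $a^+$ for the box $a+\bfe$.

\begin{lemma} \label{shift} Let $x$ be in the support.
\begin{enumerate}
\item If $a$ is removable from $\sigma x$, then $a^+$ is removable from $x$,
and $\delta(\sigma x,a) \leq \delta(x,a^+)$.
\item If $b^+$ is addable to $x$, then $b$ is addable to $\sigma x$, and
$u(x,b^+) \leq u(\sigma x,b)$.
\end{enumerate}
\end{lemma}

\begin{proof} The assertions about removable and addable boxes hold because
$a \mapsto a^+$ is an order isomorphism from $\nn^d$ onto the complement of
the ideal $H$.

For part 1, apply Lemma \ref{fish} to the pairs $\emptyset \subseteq x$ and
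$x \cap H \subseteq x-a^+$. This gives $v(x)v(\sigma x-a) \leq v(\sigma
x)v(x-a^+)$, as required.

For part 2 we may assume that $x+b^+$ is in the support. Let
$\Lambda=\Lambda_j$ be as in Lemma \ref{ergodic}, with $j$ so large that
$x+b^+ \subseteq \Lambda$. Then
\[ \frac{v(\Lambda \setminus (x+b^+))}{v(\Lambda \setminus x)} \leq
\frac{v(\sigma \Lambda \setminus (\sigma x+b))}{v(\sigma \Lambda \setminus
\sigma x)} \leq
\frac{v(\Lambda \setminus (\sigma x+b))}{v(\Lambda \setminus \sigma x)}. \]
The first inequality is Lemma \ref{fish} for the pairs $x+b^+ \subseteq
\Lambda$ and $x \cup (\Lambda \cap H) \subseteq \Lambda$. The second is
Lemma \ref{fish} for the pairs $\sigma x+b \subseteq \sigma \Lambda$ and
$\sigma x \subseteq \Lambda$, using that $\sigma \Lambda \subseteq \Lambda$.
Now divide by $j$ and apply (\ref{limit}).
\end{proof}

\begin{prop} \label{strip} Let $x \in \Gamma_n$ be in the support, with $x
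\subseteq H$. Then the down-up chain $X_r$ started at $x$ and the inner
chain $Y_r$ started at $\emptyset$ can be coupled so that
\[ \sigma X_r \subseteq Y_r \subseteq X_r \qquad \mbox{for all } r. \]
\end{prop}

\begin{proof} The inclusions hold at time $0$, since $\sigma x=\emptyset$.
Suppose that $\sigma X \subseteq Y \subseteq X$ before a half step.

In the first half of a step, both inclusions are preserved if we impose two
rules.
\begin{itemize}
\item If $X$ loses a box $a \in Y$, then $Y$ loses $a$. As before,
$\delta(X,a) \leq \delta(Y,a)$.
\item If $Y$ loses a box $a \in \sigma X$, then $X$ loses $a^+$. Here
$\delta(Y,a) \leq \delta(\sigma X,a) \leq \delta(X,a^+)$, by Proposition
\ref{mono} and Lemma \ref{shift}.
\end{itemize}
The rules can be imposed together because no move occurs in both. Indeed,
the box lost by $X$ lies in $Y$ in the first rule. It does not in the
second, since there $a$ is maximal in $Y$. The box lost by $Y$ is maximal in
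$X$ in the first rule. It is not in the second, since there $a^+ \in X$.

In the second half, the following two rules preserve the inclusions.
\begin{itemize}
\item If $Y$ gains a box $b \notin X$, then $X$ gains $b$. As before,
$u(Y,b) \leq u(X,b)$.
\item If $X$ gains a box $b^+$ with $b \notin Y$, then $Y$ gains $b$. Here
$u(X,b^+) \leq u(\sigma X,b) \leq u(Y,b)$, by Lemma \ref{shift} and
Proposition \ref{mono}.
\end{itemize}
Again no move occurs in both. The box gained by $Y$ is outside $X$ in the
first rule and inside $X$ in the second. The box gained by $X$ is addable to
$Y$ in the first rule and is not in the second.
\end{proof}

Let $I_n(\bfe)=\{0,\bfe,\ldots,(n-1)\bfe\}$ be the segment of $n$ boxes
along the axis $\bfe$.

\begin{cor} \label{segment} Let $n \geq 2$ and $\bfe' \neq \bfe$. If
$I_n(\bfe)$ and $I_n(\bfe')$ are in the support, then
\[ 1-s_n^*(r) \leq \pp(N_r=0)+\frac{\pp(N_r=1)}
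{U(I_{n-1}(\bfe),I_n(\bfe))}. \]
\end{cor}

\begin{proof} Take $x=I_n(\bfe')$ in Proposition \ref{strip}, and put
$y=I_n(\bfe)$. Then $\sigma y=I_{n-1}(\bfe)$. If $X_r=y$, then $Y_r$ is $y$
or $\sigma y$. So by (\ref{inner}),
\[ K^r(x,y) \leq \pp(N_r=0) \, M_n(y)+\pp(N_r=1) \, M_{n-1}(\sigma y). \]
Divide by $M_n(y)$, which equals $M_{n-1}(\sigma y)U(\sigma y,y)$.
\end{proof}

It remains to bound the denominator from below along some axis.

\begin{lemma} \label{axis} For each $n \geq 2$ there is a unit coordinate
vector $\bfe$ such that $I_n(\bfe)$ is in the support and
$U(I_{n-1}(\bfe),I_n(\bfe)) \geq 1/(dn^d)$.
\end{lemma}

\begin{proof} Put $j=n^d$. An ideal of size $j$ is not contained in
$\{0,\ldots,n-2\}^d$, so it contains $I_n(\bfe)$ for some $\bfe$. Hence we
can choose $\bfe$ so that the box $b=(n-1)\bfe$ satisfies $\pp(b \in Z_j)
\geq 1/d$. In particular $I_n(\bfe)$ is in the support.

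Let $Z'_t$ be the result of $t$ steps of the growth process started at
$w=I_{n-1}(\bfe)$. Using the second half of the coupling of Proposition
\ref{couple} repeatedly, we can arrange that $Z_t \subseteq Z'_t$ for all
$t$. Thus $\pp(b \in Z'_j) \geq 1/d$.

Now $b$ is addable to $w$. Given a path of $t$ steps from $w$ which adds $b$
last, we may instead add $b$ first and keep the order of the other boxes.
This map is injective. It preserves the endpoint of the path, and hence its
probability. So the chance that $Z'$ gains $b$ at step $t$ is at most
$u(w,b)$. Summing over $t \leq j$ gives $j \, u(w,b) \geq 1/d$.
\end{proof}

\begin{theorem} \label{dcut} Consider an extreme coherent system on the
$d$-dimensional Young lattice, $d \geq 2$. Suppose that its support contains
arbitrarily long segments along at least two of the axes. Then for $n \geq
2$ and $r \geq 0$,
\[ 1-2dn^d e^{-\bN_r/2} \leq s_n^*(r) \leq \bN_r. \]
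In particular
\[ s_n^*\big(n \log n-n \log \log n-n \log (3d)\big) \rightarrow 1, \qquad
s_n^*(n \log n+cn) \leq e^{-c}, \]
so there is a separation cutoff at $n \log n$ with window $n \log \log n$.
\end{theorem}

\begin{proof} The upper bound follows from Theorem \ref{main}. For the lower
bound choose $\bfe$ as in Lemma \ref{axis}. By hypothesis there is $\bfe'
\neq \bfe$ with $I_n(\bfe')$ in the support. Corollary \ref{segment} and
(\ref{few}) give
\[ 1-s_n^*(r) \leq dn^d \, \pp(N_r \leq 1) \leq 2dn^de^{-\bN_r/2}. \]
At the first of the two times in the statement $\bN_r \sim 3d \log n$, so
this bound tends to $0$.
\end{proof}

{\it Remarks:}
\begin{enumerate}
\item If the hypothesis on the support fails, all diagrams in the support
lie within a bounded distance of a single axis. Some hypothesis of this kind
is necessary; see the remark after Theorem \ref{thoma}.

\item Parts 1 and 3 of Lemma \ref{compare} show that the total variation
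mixing time of these chains is between $(\frac{1}{2}-o(1)) n \log n$ and
$(1+o(1)) n \log n$.
\end{enumerate}

\section{The Young lattice} \label{young}

For $d=2$ the extreme systems are known, and one can say more. We use the
usual notation for partitions, numbering rows and columns from $1$. By
Thoma's theorem \cite{T}, \cite{VK}, the extreme systems are indexed by
triples $\omega=(\alpha,\beta,\gamma)$ with
\[ \alpha_1 \geq \alpha_2 \geq \cdots \geq 0, \quad \beta_1 \geq \beta_2
\geq \cdots \geq 0, \quad \gamma=1-\sum_i (\alpha_i+\beta_i) \geq 0. \]
One has $\varphi(\lambda)=s_{\lambda}(\omega)$, the Schur function in the
specialization
\[ \sum_{n \geq 0} s_{(n)}(\omega) t^n = e^{\gamma t} \prod_i
\frac{1+\beta_i t}{1-\alpha_i t}. \]
Transposing diagrams interchanges $\alpha$ and $\beta$. Under $M_n$ one has
$\lambda_i/n \rightarrow \alpha_i$ in probability \cite{VK}. Plancherel
measure is the case $\gamma=1$. We say that $\omega$ is of {\it Schur--Weyl
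type} if, for some $k \geq 1$, either $\alpha_1=\cdots=\alpha_k=1/k$ or
$\beta_1=\cdots=\beta_k=1/k$.

\begin{theorem} \label{thoma} Suppose that $\omega$ is not of Schur--Weyl
type. There are constants $C,\kappa>0$, depending only on $\omega$, such
that for all large $n$ and all $r \geq 0$,
\[ 1-Ce^{-\kappa \bN_r} \leq s_n^*(r) \leq \bN_r. \]
Hence there is a separation cutoff at $n \log n$ with window $n$.
\end{theorem}

\begin{proof} Only the lower bound needs proof. For Plancherel measure
$1-s_n^*(r)=\pp(N_r \leq 1)$ by Theorem 5.5 of \cite{F3}, and (\ref{few})
applies. Otherwise we may assume, after transposing, that $\alpha_1>0$. The
generating function shows that $s_{(n)}(\omega) \geq \alpha_1
s_{(n-1)}(\omega)$. If $s_{(1^n)}(\omega)>0$ for all $n$, then Corollary
\ref{segment} gives $1-s_n^*(r) \leq \pp(N_r \leq 1)/\alpha_1$, and we are
again done.

In the remaining case $\gamma=\beta_1=0$, and there are finitely many
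non-zero $\alpha$'s, not all equal:
\[ \alpha_1=\cdots=\alpha_k>\alpha_{k+1} \geq \cdots \geq \alpha_l>0. \]
Put $p=k\alpha_1$. Let $I$ be the ideal formed by the first $k$ rows of the
quadrant, and let $S(\lambda)=|\lambda \cap I|$. Fix $z$ with
$\alpha_{k+1}/\alpha_1<z<1$, and put $q=pz+1-p$, so that $z<q$. Let $X_r$ be
the down-up chain started at $(n)$. We claim that
\begin{equation} \label{tilt}
\ee[z^{S(X_r)}] \leq q^n \, \ee[(z/q)^{N_r}] \qquad \mbox{and} \qquad
\sum_{\lambda} M_n(\lambda) z^{S(\lambda)} \geq c_0 q^n
\end{equation}
for some $c_0>0$ and all large $n$. The theorem follows from this claim.
Indeed $K^r((n),\lambda) \geq (1-s_n^*(r))M_n(\lambda)$ for all $\lambda$,
so (\ref{tilt}) and (\ref{pgf}) give
\[ 1-s_n^*(r) \leq c_0^{-1} \ee[(z/q)^{N_r}] \leq c_0^{-1}
e^{-(1-z/q)\bN_r}. \]

The first inequality in (\ref{tilt}) rests on two observations. (Bounds of
this type for random words appear in \cite{OW}.)
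\begin{itemize}
\item A down step from $\lambda \in \Gamma_n$ removes a box of $I$ with
probability at most $S(\lambda)/n$. Indeed $\delta(\lambda,a) \leq
\delta(\lambda \cap I,a)$ for removable $a \in I$ by Proposition \ref{mono},
and the right sides sum to at most $S(\lambda)$.

\item An up step from any $\lambda$ in the support adds a box of $I$ with
probability at least $p$. To see this, let $p_t$ be the chance that the
$t$th box added by the growth process from $\lambda$ lies in $I$. If a box
outside $I$ is directly followed by a box in $I$, the two are incomparable,
and exchanging them gives a path of the same probability. Hence $p_1 \geq
p_2 \geq \cdots$. The growth process from $\lambda$ is $(Z_j)$ conditioned
on an event of positive probability. So $(p_1+\cdots+p_t)/t \rightarrow p$
by the law of large numbers, and therefore $p_1 \geq p$.
\end{itemize}
Now start with a word of $n$ ones. At each step erase a uniformly chosen
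letter, and replace it by a one with probability $p$ and by a zero
otherwise. Let $B_r$ be the number of ones after $r$ steps. The observations
let us couple half step by half step so that $S(X_r) \geq B_r$; only the
moments when the two numbers are equal need attention. Given that $N_r$
positions have never been chosen, $B_r-N_r$ is binomial with parameters
$n-N_r$ and $p$. Thus
\[ \ee[z^{S(X_r)}] \leq \ee[z^{B_r}]=\ee[z^{N_r}q^{n-N_r}]. \]

For the second inequality in (\ref{tilt}), give a pair of partitions
$(\mu,\nu)$ with $|\mu|+|\nu|=n$ the weight
\[ W(\mu,\nu)=z^{|\mu|} \binom{n}{|\mu|} f(\mu)
s_{\mu}(\alpha_1,\ldots,\alpha_k) \, f(\nu)
s_{\nu}(\alpha_{k+1},\ldots,\alpha_l). \]
These weights sum to $q^n$. Under the distribution $W/q^n$, the size $|\mu|$
is binomial with parameters $n$ and $pz/q$. Given their sizes, $\mu$ and
$\nu$ follow the extreme systems obtained by normalizing the two groups of
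$\alpha$'s. Hence $\mu_k/n \rightarrow \alpha_1z/q$ and $\nu_1/n \rightarrow
\alpha_{k+1}/q$ in probability. By the choice of $z$, there is $\epsilon>0$
such that the pairs with $\mu_k-\nu_1 \geq \epsilon n$ have total weight at
least $q^n/2$ for large $n$.

For such a pair with non-zero weight, let $\lambda$ be the partition whose
rows are the $k$ rows of $\mu$ followed by those of $\nu$. It determines the
pair, and $S(\lambda)=|\mu|$. Stacking semistandard tableaux shows that
\[ s_{\lambda}(\alpha_1,\ldots,\alpha_l) \geq
s_{\mu}(\alpha_1,\ldots,\alpha_k) s_{\nu}(\alpha_{k+1},\ldots,\alpha_l). \]
Let $h_{ij}$ be the hook lengths of $\mu$, and $\nu'_j$ the column lengths
of $\nu$. Since $h_{ij} \geq \epsilon n$ for $j \leq \nu_1$, the hook
formula gives
\[ \frac{f(\lambda)}{\binom{n}{|\mu|}f(\mu)f(\nu)} = \prod_{i \leq k, \ j
\leq \nu_1} \frac{h_{ij}}{h_{ij}+\nu'_j} \geq \exp \left(
-\frac{k|\nu|}{\epsilon n} \right) \geq e^{-k/\epsilon}. \]
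So $M_n(\lambda)z^{S(\lambda)} \geq e^{-k/\epsilon}W(\mu,\nu)$. This proves
(\ref{tilt}) with $c_0=e^{-k/\epsilon}/2$.
\end{proof}

{\it Remark:} The exclusion of Schur--Weyl type cannot be dropped. For
$\alpha=(1/2,1/2)$ the chain is a birth-death chain which satisfies the
commutation relation of \cite{F3}, and its eigenvalues are $1-2j/n$ for $0
\leq j \leq n/2$. By \cite{DF}, its separation distance is the tail of a sum
of independent geometric variables with parameters $2j/n$, $1 \leq j \leq
n/2$. So its separation cutoff occurs at $\frac{1}{2} n \log n$.

\medskip

For a dense set of Thoma parameters we also obtain the total variation
cutoff.

\begin{theorem} \label{tv} Suppose that $\gamma=0$, that only finitely many
$\alpha_i$ and $\beta_j$ are non-zero, and that $\omega$ is not of
Schur--Weyl type. Then the down-up chain has a total variation cutoff at
$\frac{1}{2} n \log n$ with window $n$.
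\end{theorem}

\begin{proof} For the lower bound, apply part 3 of Lemma \ref{compare} with
$r=\frac{1}{2}n \log n-cn$ and $j=cn$, where $c>0$. Then $\bN_{2r+j}
\rightarrow e^c$, and Theorems \ref{main} and \ref{thoma} give
\begin{equation} \label{tvlow}
\limsup_{n \rightarrow \infty} \, (1-\Delta(r))^2 \leq Ce^{-\kappa
e^c}+e^{-c}.
\end{equation}

For the upper bound, let $\eta$ be the product of all the non-zero
$\alpha_i$ and $\beta_j$. We check the hypothesis of Proposition \ref{eta}.
Suppose that $u(\lambda,b)>0$, where $b=(i,j)$. By the hook theorem of
\cite{BR}, a diagram in the support can contain $b$ only if $\alpha_i>0$ or
$\beta_j>0$. By symmetry assume that $\alpha_i>0$.

Let $u_m$ be the probability of completing the rectangle $(m^i)$ by an up
step from that rectangle with its corner removed. Proposition \ref{mono}
gives $u(\lambda,b) \geq u_j$, and Lemma \ref{shift} gives $u_1 \geq u_2
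\geq \cdots$. Building the rectangle one column at a time shows that
\[ u_1 \cdots u_m \geq s_{(m^i)}(\omega) \geq (\alpha_1 \cdots \alpha_i)^m
\]
for every $m$. Hence $u_j \geq \lim_m u_m \geq \alpha_1 \cdots \alpha_i \geq
\eta$.

Now take $r=\frac{1}{2}n \log n+cn$. Proposition \ref{eta} and part 2 of
Lemma \ref{compare} give $4\Delta(r)^2 \leq \exp(e^{-2c}/\eta)-1$, which
tends to $0$ as $c \rightarrow \infty$.
\end{proof}

\section{Differential posets} \label{diff}

The passage from separation to total variation in Theorem \ref{tv} also
works in Stanley's setting, where the poset need not be a lattice.

Let $P$ be a $\rho$-differential poset \cite{St}, where $\rho$ is a positive
integer. This is a locally finite graded poset with a least element and the
following two properties. An element covering $k$ others is covered by
$k+\rho$ others. Two distinct elements have the same number of common upper
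covers as common lower covers; this number is then $0$ or $1$.

Let $f(x)$ count the saturated chains from the least element to $x$. For $x$
of rank $n$ covering $w$, the Plancherel system and its transitions are
\[ M_n(x)=\frac{f(x)^2}{\rho^n n!}, \qquad D(x,w)=\frac{f(w)}{f(x)}, \qquad
U(w,x)=\frac{f(x)}{\rho n f(w)}. \]

\begin{theorem} \label{diffcut} On every differential poset, the down-up
chain has a separation cutoff at $n \log n$ and a total variation cutoff at
$\frac{1}{2} n \log n$, both with window $n$.
\end{theorem}

\begin{proof} On level $n$ the axioms give $UD=\frac{n}{n+1}DU+
\frac{1}{n+1}\mathrm{Id}$. By induction on $j$, on level $n-j$ one has
$U^jD=\frac{n-j}{n}DU^j+\frac{j}{n}U^{j-1}$. Induction on $r$ now gives the
expansion
\[ K^r=\sum_{m=0}^n \pp(N_r=m) \, D^{n-m}U^{n-m} \]
of \cite{St} and \cite{F3}. Since $D$ and $U$ are adjoint, this says that
\[ \frac{K^r(x,y)}{M_n(y)}=\ee[G_{N_r}(x,y)], \qquad G_m(x,y)=\sum_{w}
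\frac{D^{n-m}(x,w)D^{n-m}(y,w)}{M_m(w)}, \]
where $w$ runs over rank $m$. Clearly $G_0=1$ and $G_m \geq 0$. So $s_n^*(r)
\leq \bN_r$ and $\lambda_1 \leq 1-1/n$.

Since $f(w) \geq 1$, we have $G_m \leq \rho^m m!$. Also $\pp(N_r=m) \leq
\binom{n}{m}(1-m/n)^r \leq \bN_r^m/m!$. Therefore $K^r(x,y)/M_n(y) \leq
1/(1-\rho \bN_r)$ whenever $\rho \bN_r<1$. By part 2 of Lemma \ref{compare},
\[ 4\Delta \left( \tfrac{1}{2}n \log n+cn \right)^2 \leq \frac{\rho
e^{-2c}}{1-\rho e^{-2c}} \qquad \mbox{if } \rho e^{-2c}<1. \]

For the lower bounds we use two chains found by Miller and Reiner (see
Section 2 of \cite{Mi}), whose construction we recall. Suppose that $t$
covers only $t^-$, and that $t^-$ covers at most one element. Then $t$ has
$\rho+1$ upper covers, while $t^-$ has at most $\rho$ upper covers other
than $t$. Each of the latter has just one common upper cover with $t$, and
no other element has any. So some upper cover of $t$ covers only $t$. If $t$
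has rank $1$, then $t^-$ has only $\rho-1$ other upper covers, and there are
at least two such elements.

It follows that there are infinite saturated chains $(t_m)$ and $(t'_m)$, in
which each element of positive rank covers only its predecessor, with
$t_1=t'_1$ and $t_m \neq t'_m$ for $m \geq 2$. For $x=t_n$ and $y=t'_n$ the
down steps are deterministic, so $G_1(x,y)=\rho$ and $G_m(x,y)=0$ for $m
\geq 2$. Hence by (\ref{few}),
\[ 1-s_n^*(r) \leq \rho \, \pp(N_r \leq 1) \leq 2\rho e^{-\bN_r/2}. \]
This proves the separation cutoff. The total variation lower bound follows
exactly as in (\ref{tvlow}).
\end{proof}

\end{document}
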